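# Lower bounds on the superfluidity of ultracold bosonic atoms in a ring lattice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bosons with repulsive contact interactions in a rotating ring lattice are studied without truncation of the single-particle basis, for arbitrary size, lattice depth and coupling. The ground-state superfluid fraction is shown to be bounded from below by energies of the system at rest. At incommensurate filling the bound is given by the spacing of consecutive addition energies. At every filling a second bound is given by the change in energy when the ring is doubled. The constants are optimal, and are reached by impenetrable atoms. The derivation uses two copies of the system, and yields a diamagnetic inequality for the sum of the two lowest rotating levels. This also gives an optimal lower bound on the angular velocity at which the ground state can first undergo a level crossing. For Kronig-Penney barriers the superfluid fraction is bounded from above by a multiple of the inverse barrier strength, uniformly in size and coupling.

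## I. Introduction

The superfluid fraction $f_s$ of an atomic gas in a periodic potential has become a measurable quantity [1, 2]. Most of what is known about it in general consists of upper bounds, such as Leggett's bound in terms of the density [3] and a bound in terms of the many-body quantum metric [4]. A large upper bound does not imply flow, and Leggett's can stay close to unity inside a one-dimensional Mott lobe [5].

Lower bounds are harder to obtain. The one proposed in Ref. [6] is heuristic beyond mean field [7], and the proofs of superfluidity in Refs. [8, 9] concern Gross-Pitaevskii regimes. The general result closest to the present work is due to Oshikawa [10]. He argued from linear response that at incommensurate filling the Drude weight bounds the energy of a certain excited state. That energy can be negligible, as in a density wave, so the argument leaves the flow undetermined.

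Pinheiro and de Toledo Piza [11] studied a rotating ring of $M=5$ Kronig-Penney wells by diagonalization in the first Bloch band. From the addition energies they obtained a finite-size phase diagram. From the inertia at small angular velocity they obtained $f_s$, which they found to be small throughout the region of the Mott lobes. No quantitative relation between the two sets of data emerged.

We derive such a relation here for the untruncated Hamiltonian. Let $E_N$ be the ground-state energy at rest of $N$ atoms on a ring of length $L=2\pi R$ with $M$ cells, and let $\epsilon_0=\hbar^2/mR^2$. Define

$$
\Gamma_N=E_{N+1}+E_{N-1}-2E_N,\qquad c_N=E^{2L}_{2N}-2E_N ,
$$

where the superscript denotes the ring with twice as many identical cells. The charge gap $\Gamma_N$ is the spacing between neighboring curves in the phase diagram of Ref. [11]. For every lattice and every repulsive coupling we show that

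$$
f_s\ \ge\ \frac{4\,\Gamma_N}{N\epsilon_0}\qquad\text{if } N/M \text{ is not an integer}, \tag{1}
$$

and that, at any filling,

$$
f_s\ \ge\ \frac{16\,c_N}{N\epsilon_0}\ \ge\ \frac{8\,(\Gamma_N-\Gamma^{2L}_{2N})}{N\epsilon_0}. \tag{2}
$$

None of the constants can be improved. Equation (1) rests on an inequality for the two lowest $N$-particle levels $E_N(\omega)\le E_N'(\omega)$ at arbitrary angular velocity,

$$
E_N(\omega)+E_N'(\omega)\ \ge\ E_{N+1}+E_{N-1}. \tag{3}
$$

To our knowledge Eqs. (1)-(3) are new.

The method combines Ginibre's duplication of variables [12], the diamagnetic inequality [13], and the overlap argument of Lieb and Mattis [14]. Related positivity arguments have been used for spinor bosons [15] and for comparing bosons with fermions [16]. Comparisons of a system with its double cover are known for classical partition functions [17, 18].

Section II presents the model and its duplicate, and Sec. III treats the energies at rest. Sections IV and V deal with superfluidity and with finite rotation, and Sec. VI contains the conclusions.

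## II. The cranked Hamiltonian and its duplicate

### A. Configuration space model

We set $\hbar=m=1$ and use the arc length $x=R\varphi$. In the rotating frame,

$$
H_\omega=\sum_{j=1}^N\Big[\tfrac12(p_j-\omega R)^2+V(x_j)\Big]+g\sum_{i<j}\delta(x_i-x_j),
$$

with $0\le g<\infty$. The potential has period $a=L/M$, and is a bounded function plus finitely many $\delta$ barriers per cell.

A gauge transformation replaces the rotation by the boundary condition

$$
\psi|_{x_j=L}=e^{i\Phi}\,\psi|_{x_j=0},\qquad \Phi=2\pi\omega/\omega_0,\quad \omega_0=1/R^2 .
$$

The sign of $\Phi$ is immaterial, and from now on we label the levels by $\Phi$. They are determined by the quadratic form

$$
q[\psi]=\int\Big[\sum_j\big(\tfrac12|\partial_j\psi|^2+V(x_j)|\psi|^2\big)+g\sum_{i<j}\delta(x_i-x_j)|\psi|^2\Big]
$$

on symmetric functions in $H^1([0,L]^N)$ that obey the boundary condition.

We use the following standard facts. The spectrum is discrete, even in $\Phi$ and $2\pi$-periodic. At $\Phi=0$ the ground state is nondegenerate and strictly positive, so $E_N(\Phi)$ is analytic near $\Phi=0$. We write $E_N=E_N(0)$ and $E_0=0$, and denote the addition energies by $\mu_N=E_{N+1}-E_N$.

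As in Ref. [11], the superfluid fraction is defined by the inertial term $\frac12f_sNR^2\omega^2$ in the energy. Equivalently,

$$
E_N(\Phi)=E_N+\frac{\mathcal S}{2}\Big(\frac{\Phi}{\pi}\Big)^2+O(\Phi^4),\qquad
\mathcal S\equiv\frac{\pi^2Nf_s}{L^2}=\frac{N\epsilon_0f_s}{4}. \tag{4}
$$

Let $\mathcal T$ translate all atoms by $a$. Its eigenvalues are $e^{i(N\Phi+2\pi Q_T)/M}$, where the integer $Q_T$, taken modulo $M$, is the total quasimomentum. Positivity gives $Q_T=0$ for the ground state at rest. By continuity this persists as long as the ground state remains nondegenerate.

### B. Two copies

Consider $n$ bosons with two internal states $|1\rangle$ and $|2\rangle$, interacting only when their states agree. The wave function $\Psi$ takes values in $(\mathbb C^2)^{\otimes n}$ and is symmetric under simultaneous exchange of positions and internal indices. Its energy is

$$
\mathcal Q[\Psi]=\int\Big[\sum_j\big(\tfrac12\|\partial_j\Psi\|^2+V(x_j)\|\Psi\|^2\big)+g\sum_{i<j}\delta(x_i-x_j)\langle\Psi,P_{ij}\Psi\rangle\Big],
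$$

where $P=|11\rangle\langle11|+|22\rangle\langle22|$. We impose

$$
\Psi|_{x_j=L}=T_j\,\Psi|_{x_j=0}, \tag{5}
$$

where the unitary $2\times2$ matrix $T$ acts on the index of particle $j$. Two choices of $T$ have a direct meaning.

* If $T={\rm diag}(e^{i\Phi_1},e^{i\Phi_2})$, the system consists of two independent rings with twists $\Phi_1$ and $\Phi_2$. The populations $N_1$ and $N_2$ are conserved.
* If $T=X\equiv|1\rangle\langle2|+|2\rangle\langle1|$, the system is one ring of length $2L$ at rest. The internal index labels its two halves.

We now change to the basis

$$
|e\rangle=\frac{|1\rangle+|2\rangle}{\sqrt2},\qquad |o\rangle=i\,\frac{|1\rangle-|2\rangle}{\sqrt2}.
$$

Direct substitution gives

$$
|s\rangle\equiv\frac{|ee\rangle+|oo\rangle}{\sqrt2}=\frac{|12\rangle+|21\rangle}{\sqrt2},\qquad
|t\rangle\equiv\frac{|eo\rangle+|oe\rangle}{\sqrt2}=i\,\frac{|11\rangle-|22\rangle}{\sqrt2}. \tag{6}
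$$

On the surface $x_i=x_j$, Bose symmetry makes $\Psi$ symmetric in the indices $i$ and $j$. On symmetric vectors $P=1-|s\rangle\langle s|$. Hence, on that surface,

$$
\langle\Psi,P_{ij}\Psi\rangle=\|\Psi\|^2-\tfrac12\sum_\alpha|\Psi_{ee,\alpha}+\Psi_{oo,\alpha}|^2, \tag{7}
$$

where $\alpha$ runs over the other $n-2$ indices.

Let $|\Psi|$ be obtained by taking the modulus of every component of $\Psi$ in the $(e,o)$ basis. It is symmetric and has the same norm and potential energy as $\Psi$. Its kinetic energy is no larger, because $|\partial|u||\le|\partial u|$. Its interaction energy is no larger, by Eq. (7) and the triangle inequality. Therefore

$$
\mathcal Q\big[\,|\Psi|\,\big]\le\mathcal Q[\Psi]. \tag{8}
$$

If $T$ is diagonal or purely off-diagonal in the $(e,o)$ basis, then $|\Psi|$ obeys Eq. (5) with the matrix $|T|$ of the moduli of its entries.

We need two families of matrices in the new basis. The first is $X={\rm diag}(1,-1)$. The second is $U_\theta=e^{i\theta}|1\rangle\langle1|+e^{-i\theta}|2\rangle\langle2|$, which becomes a real rotation:

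$$
U_\theta|e\rangle=\cos\theta\,|e\rangle+\sin\theta\,|o\rangle,\qquad
U_\theta|o\rangle=\cos\theta\,|o\rangle-\sin\theta\,|e\rangle. \tag{9}
$$

The operator $U_\theta^{\otimes n}$ leaves $\mathcal Q$ invariant. The boundary conditions $T$ and $U_\theta TU_\theta^{-1}$ therefore give the same spectrum.

## III. The ground-state energies at rest

### A. Even and odd states

Take $T=1$ and $n=2N$. The operator $X^{\otimes n}$ exchanges the two copies and is conserved. Its eigenvalue is $+1$ or $-1$ according to whether the number of indices $o$ is even or odd. Taking the modulus preserves this parity. We claim that normalized states satisfy

$$
\mathcal Q\ge2E_N\quad\text{(even states)},\qquad
\mathcal Q\ge E_{N+1}+E_{N-1}\quad\text{(odd states)}. \tag{10}
$$

Consider the odd sector. By Eq. (8) it has a lowest eigenstate $\Psi$ with nonnegative components. Let $\Xi$ be the constant function whose internal part is the symmetrization of $|s\rangle^{\otimes(N-1)}\otimes|t\rangle$.

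Any string of $2N$ indices with an odd number of $o$'s can be split into one mixed pair and $N-1$ equal pairs. Every odd component of $\Xi$ is therefore strictly positive, and $\langle\Xi,\Psi\rangle>0$.

By Eq. (6), $\Xi$ lies in the sectors $(N_1,N_2)=(N\pm1,N\mp1)$. Thus $\Psi$ has a nonzero projection on one of these sectors. Since $N_1$ is conserved, the projection is an eigenstate with the same energy as $\Psi$. This energy is then at least $E_{N+1}+E_{N-1}$.

For the even sector the same argument applies with $|s\rangle^{\otimes N}$, which has $N_1=N_2=N$. This proves Eq. (10).

If $\psi_N$ denotes the ground state of one copy, then $\psi_{N+1}\otimes\psi_{N-1}+\psi_{N-1}\otimes\psi_{N+1}$ is even. Hence

$$
\Gamma_N=\mu_N-\mu_{N-1}\ge0 ,
$$

and $E_N$ is convex in $N$. For XXZ spin Hamiltonians such convexity has been obtained from stable polynomials in Ref. [19]. Here it is an auxiliary step.

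### B. Doubling the ring

Apply Eq. (8) to the ground state with $T=X$. Since $|X|=1$, its modulus is a trial state for two independent rings at rest. Convexity shows that their lowest energy is reached by dividing the atoms as evenly as possible, so that

$$
E^{2L}_n\ \ge\ E_{\lfloor n/2\rfloor}+E_{\lceil n/2\rceil}. \tag{11}
$$

Next take $T=U_{\pi/2}$, which describes two rings with twists $\pi/2$ and $-\pi/2$. The product of their $N$-particle ground states has energy $2E_N(\pi/2)$. By Eq. (9), $U_{\pi/2}$ is off-diagonal in the $(e,o)$ basis, and

$$
|U_{\pi/2}|=|e\rangle\langle o|+|o\rangle\langle e|=U_{\pi/4}\,X\,U_{\pi/4}^{-1}.
$$

The modulus of the product state thus obeys a boundary condition equivalent to that of the doubled ring. It follows that $E^{2L}_{2N}\le2E_N(\pi/2)$. Together with Eq. (11) this gives

$$
0\ \le\ c_N\ \le\ 2\,[E_N(\pi/2)-E_N]. \tag{12}
$$

Finally, Eq. (11) with $n=2N\pm1$ gives $E^{2L}_{2N\pm1}\ge E_{N\pm1}+E_N$. Adding these two inequalities and subtracting $2E^{2L}_{2N}=4E_N+2c_N$, we obtain

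$$
\Gamma_N-\Gamma^{2L}_{2N}\ \le\ 2c_N. \tag{13}
$$

## IV. Bounds related to superfluidity

### A. From small to finite angular velocities

The superfluid fraction is defined at $\Phi\to0$, whereas Eq. (12) involves a finite twist. The two are connected by multiplying the phase of the wave function.

Let $\psi$ be the normalized ground state at twist $\Phi/k$, with $k$ a positive integer. Set $\psi^{[k]}=\psi^k/|\psi|^{k-1}$, and $\psi^{[k]}=0$ where $\psi$ vanishes. The map $z\mapsto z^k/|z|^{k-1}$ is Lipschitz, so $\psi^{[k]}$ belongs to $H^1$. It has twist $\Phi$ and modulus $|\psi|$, and almost everywhere

$$
|\nabla\psi^{[k]}|^2=\big|\nabla|\psi|\big|^2+k^2\Big(|\nabla\psi|^2-\big|\nabla|\psi|\big|^2\Big).
$$

Since $|\psi|$ is periodic, $q[|\psi|]\ge E_N$. Consequently

$$
q[\psi^{[k]}]=k^2q[\psi]-(k^2-1)\,q[|\psi|]\ \le\ E_N+k^2\,[E_N(\Phi/k)-E_N].
$$

For large $k$ we have $\mathcal T\psi=e^{iN\Phi/kM}\psi$, and hence $\mathcal T\psi^{[k]}=e^{iN\Phi/M}\psi^{[k]}$. The trial state therefore has $Q_T=0$.

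Let $\tilde E_N(\Phi)$ be the lowest level with $Q_T=0$. Letting $k\to\infty$ and using Eq. (4), we find for all real $\Phi$

$$
E_N(\Phi)\ \le\ \tilde E_N(\Phi)\ \le\ E_N+\frac{\mathcal S}{2}\Big(\frac{\Phi}{\pi}\Big)^2. \tag{14}
$$

At $\Phi=2\pi$ this is a finite-size form of the relation proposed in Ref. [10].

### B. Incommensurate filling

Let $\psi$ and $\psi'$ be orthonormal eigenstates belonging to the two lowest levels at twist $\Phi$. The two-copy state

$$
\Psi=\frac{\psi\otimes\psi'-\psi'\otimes\psi}{\sqrt2}
$$

obeys Eq. (5) with $T=e^{i\Phi}\cdot1$. It is odd under exchange of the copies, and its energy is $E_N(\Phi)+E_N'(\Phi)$.

Its modulus is odd and has $T=1$. Equations (8) and (10) therefore give

$$
E_N(\Phi)+E_N'(\Phi)\ \ge\ E_{N+1}+E_{N-1}, \tag{15}
$$

which is Eq. (3). The periodicity of the potential has not been used in this step.

At $\Phi=\pi$ the boundary condition is real. Complex conjugation then maps an eigenstate with $\mathcal T=e^{i\pi N/M}$ to one with the same energy and $\mathcal T=e^{-i\pi N/M}$. If $N/M$ is not an integer, these eigenvalues of $\mathcal T$ differ, as in the Lieb-Schultz-Mattis argument [20]. There are then two orthogonal states of energy $\tilde E_N(\pi)$, so that $E_N(\pi)+E_N'(\pi)\le2\tilde E_N(\pi)$.

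Combining this with Eqs. (14) and (15) gives

$$
\Gamma_N\ \le\ 2\,[\tilde E_N(\pi)-E_N]\ \le\ \mathcal S , \tag{16}
$$

which is Eq. (1).

The left-hand side telescopes when summed over the particle numbers between two commensurate fillings. For every integer $r\ge0$,

$$
\frac1M\sum_{N=rM+1}^{(r+1)M-1}\frac NM\,f_s(N)\ \ge\ \frac{a^2}{\pi^2}\,\big[\mu_{(r+1)M-1}-\mu_{rM}\big]. \tag{17}
$$

The bracket is the distance in chemical potential between two successive finite-size Mott lobes. It controls the mean superfluid density between them.

For $r=0$ the bracket can be bounded independently of size. Here $\mu_0$ is the bottom $\epsilon_b$ of the first band, and convexity gives $\mu_{M-1}\ge E_M/M$. For $M=2,4,8,\dots$, repeated use of Eq. (11) gives $E_M/M\ge E_2^{2a}/2$, where $E_2^{2a}$ refers to two atoms on a ring of two cells.

The bracket is thus at least $E_2^{2a}/2-\epsilon_b$. This is positive for every $g>0$, because the two-particle ground state does not vanish at contact.

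### C. Arbitrary filling

Equations (12) and (14) give $c_N\le\mathcal S/4$. With Eq. (13) we obtain

$$
\mathcal S\ \ge\ 4c_N\ \ge\ 2\,(\Gamma_N-\Gamma^{2L}_{2N}),
$$

which is Eq. (2). No commensurability condition enters. In particular, if a finite-size Mott lobe narrows when the ring is doubled, the smaller ring has a superfluid fraction at least proportional to the narrowing.

The same inequality bounds the finite-size shift of the energy. Let $c^{(k)}$ and $f^{(k)}$ refer to $2^kN$ atoms on a ring of length $2^kL$. Then $0\le c^{(k)}\le2^{-k}\pi^2Nf^{(k)}/4L^2$.

The bulk energy per unit length $e=\lim_kE^{2^kL}_{2^kN}/2^kL$ satisfies $Le-E_N=\sum_{k\ge0}2^{-k-1}c^{(k)}$. Hence

$$
0\ \le\ Le-E_N\ \le\ \frac{\pi^2N}{6L^2}\,\sup_kf^{(k)} . \tag{18}
$$

### D. Impenetrable atoms

As $g\to\infty$ the levels converge to those of free fermions with twist $\Phi+(N-1)\pi$ [21]. In this limit the two main inequalities become equalities for every potential, as we now check.

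Let $\varepsilon_1\le\varepsilon_2\le\dots$ be the one-body levels at twist $N\pi$. These are the levels filled by $N\pm1$ atoms at rest, and also by $N$ atoms at $\Phi=\pi$. At $\Phi=\pi$ both sides of Eq. (15) therefore equal

$$
2(\varepsilon_1+\dots+\varepsilon_{N-1})+\varepsilon_N+\varepsilon_{N+1}.
$$

For $2N$ atoms on the doubled ring the fermions are antiperiodic. Their one-body levels are those of the original ring at twists $\pi/2$ and $-\pi/2$, which coincide. Hence $E^{2L}_{2N}=2E_N(\pi/2)$, and the upper bound in Eq. (12) is attained.

For $V=0$, Galilean invariance gives $f_s=1$ at every $g$, while $E_N\to\pi^2N(N^2-1)/6L^2$. Then

$$
\Gamma_N,\qquad 4c_N,\qquad 2(\Gamma_N-\Gamma_{2N}^{2L})
$$

all tend to $\pi^2N/L^2=\mathcal S$. A vanishing potential is periodic for any $M$, so $N/M$ can be taken to be noninteger. The constants in Eqs. (1), (2) and (18) are therefore optimal.

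### E. Strong barriers

We complement the lower bounds with an upper bound for the lattice of Ref. [11], $V=\gamma\sum_l\delta(x-la)$ with $\gamma>0$.

Let $\rho$ be the ground-state density. It has period $a$, satisfies $\rho(a-x)=\rho(x)$, and has $\int_0^a\rho=\nu\equiv N/M$. Leggett's bound [3] reads

$$
f_s\le\frac{a^2}{\nu\int_0^a dx/\rho}. \tag{19}
$$

To estimate $h=\sqrt\rho$ we follow the method of Ref. [22]. For real periodic $u\in H^1$, the Schrödinger equation gives

$$
q[u(x_1)\psi_N]=E_N\int u^2\psi_N^2+\tfrac12\int u'^2\psi_N^2 .
$$

We bound the left-hand side from below in three steps. We drop the repulsion involving particle 1, bound the energy of the other particles by $E_{N-1}$, and apply the Schwarz inequality to the kinetic energy of particle 1. With $\mu=\mu_{N-1}$ and $\eta=u^2h$, and using $(uh)'^2-u'^2h^2=\eta'h'$, the result is

$$
\int\big(\tfrac12\eta'h'+V\eta h\big)\le\mu\int\eta h .
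$$

Choose $\eta(x)=\gamma^{-1}+\min\{y,{\rm dist}(x,a\mathbb Z)\}$ with $0\le y\le a/2$. Per cell, the left-hand side equals $[h(y)-h(0)]+h(0)$. Since $\int_0^ah\le\sqrt{a\nu}$, we find

$$
h(y)\le\mu\sqrt{a\nu}\,(\gamma^{-1}+y).
$$

Inserting this in Eq. (19) gives

$$
f_s\ \le\ (\mu a^2)^2\,\frac{2+\gamma a}{2(\gamma a)^2}. \tag{20}
$$

It remains to bound $\mu$. With $r=\lceil\nu\rceil$, convexity and $E_{rM}\ge0$ give $\mu\le E_{2rM}/rM$. As a trial state for $E_{2rM}$, place $2r$ impenetrable atoms in each cell, with nodes at the barriers. This yields

$$
\mu a^2\le\frac{\pi^2}{6}(2r+1)(4r+1).
$$

At bounded filling, $f_s$ is therefore $O(1/\gamma a)$ for strong barriers, uniformly in $M$ and $g$.

## V. Properties related to finite rotation

### A. Level crossings

Subtracting $2E_N(\Phi)$ from Eq. (15) and using Eq. (14), we obtain a bound on the excitation gap of the rotating system:

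$$
E_N'(\Phi)-E_N(\Phi)\ \ge\ \Gamma_N-Nf_sR^2\omega^2 . \tag{21}
$$

The ground state is therefore nondegenerate, and keeps $Q_T=0$, for

$$
|\omega|<\frac{\omega_0}{2}\sqrt{\frac{\Gamma_N}{\mathcal S}} . \tag{22}
$$

For impenetrable atoms without a lattice the right-hand side is $\omega_0/2$. This is exactly where their first level crossing occurs, so this constant is also optimal.

Suppose that $\Gamma_N>\mathcal S$, which by Eq. (16) requires commensurate filling. Then Eq. (22) covers a full period in $\Phi$. A shift of $\Phi$ by $2\pi$ changes $Q_T$ by $-N$, which is now a multiple of $M$. The ground state is thus nondegenerate with $Q_T=0$ at every angular velocity. Reference [11] reports $Q_T=0$ at commensurate filling for all $\omega$, and the condition $f_s<4\Gamma_N/N\epsilon_0$ is sufficient for this in the untruncated model.

### B. Bose-Hubbard model

Equations (10)-(16) and (21)-(22) also hold for the Bose-Hubbard ring with $J>0$ and $U\ge0$. Here $\mathcal S=\pi^2\,d^2E_N/d\Phi^2|_{0}$, and the last term of Eq. (21) is read as $\mathcal S(\Phi/\pi)^2$.

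To see this, use first quantization. Up to a constant per particle, the kinetic energy is a sum of terms $J|u-v|^2$, where $u$ and $v$ are amplitudes differing by one hop. The contact term has a Kronecker delta, so Eq. (7) is unchanged. Equation (8) follows from $\big||u|-|v|\big|\le|u-v|$. The estimate of Sec. IV A follows, bond by bond, from $1-\cos k\theta\le k^2(1-\cos\theta)$.

The proof of Eq. (15) does not use the ring geometry. On any finite graph it holds for arbitrary Peierls phases on the left, compared with zero phases on the right.

The quenching factor of Ref. [11] is $Q=M^2\mathcal S/2\pi^2JN$. At incommensurate filling, Eq. (16) becomes

$$
Q\ \ge\ \frac{M^2}{2\pi^2N}\,\frac{\Gamma_N}{J}.
$$

For $U\to\infty$ and $0<N<M$ one has, for $|\Phi|\le\pi$,

$$
E_N(\Phi)=-2J\cos(\Phi/M)\,\frac{\sin(\pi N/M)}{\sin(\pi/M)} .
$$

It follows that $\mathcal S/\Gamma_N=\big[\pi/(2M\sin(\pi/2M))\big]^2$. This tends to 1 for large rings, and is already below $1.04$ for $M=5$.

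### C. Discussion

In Haldane's description of a one-dimensional fluid [23], $\Gamma_N\simeq\pi v_N/L$ and $\mathcal S\simeq\pi v_J/L$, and the Luttinger parameter is $K=\sqrt{v_J/v_N}$. Equation (16) is then an exact finite-ring counterpart of the property $K\ge1$, which is known for the Lieb-Liniger gas and expected for contact bosons in a lattice [24]. Our derivation does not assume that description. The comparison does indicate that the bound is close at strong coupling and loose at weak coupling, where $K$ is large.

The results have two limitations. First, we have not shown that $L\Gamma_N$ stays bounded away from zero at each fixed noninteger filling. Equation (1) therefore does not prove bulk superfluidity at every such filling, and the size-independent positivity obtained from Eq. (17) concerns an average over fillings.

Second, Eq. (7) uses the zero range of the interaction. It applies to the full Hamiltonian and to the Bose-Hubbard model. It need not apply to the first-band projection used in Ref. [11], which contains off-site interaction terms.

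## VI. Conclusions

For bosons with contact repulsion in a ring lattice, the energies at rest set a minimum for the response to rotation. At incommensurate filling the superfluid fraction is at least $4\Gamma_N/N\epsilon_0$. At every filling it is at least $16c_N/N\epsilon_0$. Both bounds hold for every finite ring, lattice depth and coupling, and their constants are optimal.

These inequalities connect the two calculations of Ref. [11]. The superfluid fraction is indeed small in a deep lattice, as Eq. (20) shows for all sizes. Between the Mott lobes, however, it cannot fall below the value fixed by the spacing of the addition energies. The finite-size phase diagram thus gives quantitative information on flow, in addition to coherence.
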